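\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,twoside,centering]{geometry}
\usepackage[arrow,matrix,curve]{xy}

\title[Finitely generated cluster algebras without reddening sequences]
{On finitely generated cluster algebras\\ without reddening sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}

\newcommand{\br}[1]{\langle #1 \rangle}
\newcommand{\ha}{\hat{a}}
\newcommand{\hc}{\hat{c}}
\newcommand{\hw}{\hat{w}}
\newcommand{\hz}{\hat{z}}
\newcommand{\hv}{\hat{v}}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
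\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We show that the quiver of a once-punctured closed surface of any genus $g$
can be enlarged by $2g$ vertices so that its cluster algebra becomes finitely
generated. Hence a finitely generated cluster algebra need not have a
reddening sequence, and being Noetherian is not inherited by full subquivers.

We also identify the normalization of these cluster algebras with the
non-negative part of the upper cluster algebra, and find a divisor in their
spectrum that avoids all the cluster tori.
\end{abstract}

\maketitle

In the following quiver, the vertices $z_1,z_2,z_3$ span the Markov quiver.
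\[
\xymatrix@=1.3pc{
& & {z_2} \ar@<-0.5ex>[ddl] \ar@<0.5ex>[ddl] \ar[drr] \\
{w_2} \ar[urr] &&&& {w_3} \ar[dl] \\
& {z_1} \ar[ul] \ar@<-0.5ex>[rr] \ar@<0.5ex>[rr]
&& {z_3} \ar@<-0.5ex>[uul] \ar@<0.5ex>[uul]
}
\]
The Markov quiver is the standard example of bad behavior in cluster theory.
Ladkani~\cite{Ladkani13} proved that its defects are shared by the adjacency
quivers of all once-punctured closed surfaces. Among them are the following:
\begin{itemize}
\item
the cluster algebra $\cA$ is not Noetherian;

\item
$\cA$ is smaller than the upper cluster algebra $\cU$;

\item
there is no reddening (green-to-red) sequence;

\item
the quiver lies outside the class $\cP$ of Kontsevich and
Soibelman~\cite{KS08}.
\end{itemize}

Such defects tend to occur together. Muller observed that cluster algebras
seem to be either very well or very poorly behaved, with little in
between~\cite[\S1.2]{Muller13}, and conjectural links between reddening
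sequences, local acyclicity and the equality $\cA=\cU$ are discussed
in~\cite{Mills18}. Moreover, the lack of a reddening sequence is passed on to
every quiver that contains the given one as a full subquiver~\cite{Muller16}.
One might therefore expect that a cluster algebra without a reddening sequence
is never Noetherian, or at least that a once-punctured closed surface inside a
quiver rules this out.

Both expectations are wrong. The cluster algebra of the five-vertex quiver
above is finitely generated, and the same phenomenon occurs in every genus.
Throughout, cluster algebras are taken over $\bZ$ and have no frozen variables.

\begin{theorem*}
Let $Q'$ be the adjacency quiver of a triangulation of a once-punctured closed
surface of genus $g \geq 1$. Then $Q'$ is a full subquiver of a quiver $Q$
with $2g$ more vertices such that:
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
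\item \label{it:T:fg}
The ring $\cA(Q)$ is finitely generated, hence Noetherian;

\item \label{it:T:red}
$Q$ has no reddening sequence and is not in the class $\cP$;

\item \label{it:T:norm}
$\cU(Q)$ has a $\bZ$-grading whose non-negative part is the normalization
of $\cA(Q)$;

\item \label{it:T:mu}
$\cU(Q)$ has a non-zero element of degree $-1$, so it is not even integral
over $\cA(Q)$;

\item \label{it:T:deep}
$\Spec \cA(Q)$ contains a prime divisor that meets no cluster torus.
\end{enumerate}
\end{theorem*}

As far as we know, these are the first Noetherian cluster algebras without a
reddening sequence. The closest earlier example is the torus with one boundary
component and one marked point, whose cluster algebra was shown to be finitely
generated in~\cite[\S11]{Muller13}. It has a maximal green sequence and
satisfies $\cA=\cU$, see~\cite{CLS15}. In the opposite direction, closed
surfaces of positive genus with several punctures have maximal green
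sequences~\cite{BucherMills18}, although their cluster algebras are not
finitely generated~\cite{MoonWong24}. Together with the theorem, this shows
that neither of finite generation and the existence of a reddening sequence
implies the other.

The quivers are defined in Section~\ref{sec:quivers}, where
part~\eqref{it:T:red} is deduced from a grading. In Section~\ref{sec:polygons}
we realize the initial cluster by determinants attached to a polygon of $2g+3$
lines in projective $3$-space. In Section~\ref{sec:rotation} we show that
rotating the polygon is a sequence of mutations, which supplies
$(g+1)(2g+3)$ explicit cluster variables. The heart of the paper is
Section~\ref{sec:fg}. There we prove, using valuations, that $\cA(Q)$ is a
finite module over the ring generated by these variables, and we obtain
parts~\eqref{it:T:fg} and~\eqref{it:T:norm}. Parts~\eqref{it:T:mu}
and~\eqref{it:T:deep} are proved in Section~\ref{sec:upper}.

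Our polygons are a form of Stokes data with multiplicity two. They are related
to the noncommutative polygons of Berenstein and Retakh~\cite{BR18} and to the
spaces studied by Goncharov and Kontsevich~\cite{GK21}, although no result of
these papers is used.

\section{Construction of the quivers}
\label{sec:quivers}

In this section we define the quivers and prove part~\eqref{it:T:red} of the
theorem. Fix $g \geq 1$ and put
\[
m = 2g+1, \qquad N = 2g+3 .
\]

\begin{defn}
The quiver $Q_g$ has the $8g-3$ vertices
\[
z_j \ \ (1 \leq j \leq m), \qquad
w_j \ \ (2 \leq j \leq m), \qquad
a_j,\ c_j \ \ (3 \leq j \leq m-1).
\]
With the conventions $a_2=c_2=z_1$ and $a_m=c_m=z_m$, its arrows are
\begin{align*}
& a_j \to a_{j+1} \to z_j \to a_j, \qquad c_j \to c_{j+1} \to z_j \to c_j
&& (2 \leq j \leq m-1), \\
& z_{j-1} \to w_j \to z_j && (2 \leq j \leq m).
\end{align*}
\end{defn}

The quiver $Q_1$ is the one drawn in the introduction. We use the same letter
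for a vertex and for its initial cluster variable. Let $\cF$ be the field of
rational functions over $\bQ$ in these variables, and write $\cA=\cA(Q_g)$ and
$\cU=\cU(Q_g)$. Thus $\cA \subseteq \cU \subset \cF$, and $\cU$ is the
intersection of the Laurent polynomial rings over $\bZ$ of all the clusters.
The exchange binomials $P_v$ at the vertices $v \neq z_m$ are
\begin{equation} \label{e:binom}
\begin{aligned}
P_{w_j} &= z_j + z_{j-1} && (2 \leq j \leq m), \\
P_{a_j} &= a_{j+1} z_{j-1} + a_{j-1} z_j && (3 \leq j \leq m-1), \\
P_{c_j} &= c_{j+1} z_{j-1} + c_{j-1} z_j && (3 \leq j \leq m-1), \\
P_{z_j} &= w_{j+1} a_j c_j + w_j a_{j+1} c_{j+1} && (2 \leq j \leq m-1), \\
P_{z_1} &= w_2 a_3 c_3 + z_2^2 ,
\end{aligned}
\end{equation}
and the remaining one is $P_{z_m} = w_m a_{m-1} c_{m-1} + z_{m-1}^2$.
Let $I$ be the set of all vertices other than the $2g$ vertices $w_j$.

\begin{prop} \label{p:surface}
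The full subquiver of $Q_g$ on $I$ is the adjacency quiver of a triangulation
of a once-punctured closed surface of genus $g$. The quiver of any other
triangulation is obtained, as the full subquiver on $I$, by mutating $Q_g$ at
vertices of $I$.
\end{prop}
\begin{proof}
Take a regular $m$-gon with vertices $p_1,\dots,p_m$, where indices are read
modulo $m$. Label the side $p_j p_{j+1}$ by $z_j$ and the segment $p_1 p_j$ by
$a_j$. Rotate a second copy by $180^\circ$, call its vertices $p'_j$, and write
$c_j$ instead of $a_j$ in it. Glue the sides with equal labels by translations.

The gluing identifies $p_j$ with $p'_{j+1}$ and $p'_{j+1}$ with $p_{j+2}$.
As $m$ is odd, only one vertex remains, and the Euler characteristic is
$1-m+2=2-2g$. The triangles $\{a_j,a_{j+1},z_j\}$ and $\{c_j,c_{j+1},z_j\}$ give
exactly the arrows of $Q_g$ inside $I$.

For the second claim, recall from~\cite{FST08} that all triangulations are
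connected by flips and that flips are mutations. Mutation at a vertex of $I$
commutes with restriction to $I$.
\end{proof}

All the assertions of the theorem are invariant under mutation
(see~\cite{Muller16} for reddening sequences), so it suffices to prove them
for $Q_g$.

Give degree $1$ to the variables in $I$ and degree $0$ to the $w_j$. All the
initial exchange binomials are homogeneous. By the separation
formula~\cite[Corollary~6.3]{FZ07}, every cluster variable $x$ is then
homogeneous, and
\begin{equation} \label{e:deg}
\deg x = \sum_{v \in I} \mathbf{g}_v(x),
\end{equation}
where $\mathbf{g}(x)$ is the $\mathbf{g}$-vector of $x$. In particular $\cA$
and $\cU$ are graded rings. The grading of the surface part is the one used
in~\cite{Muller13,Ladkani13}.

We need the following theorem of Cao and Li~\cite[\S4]{CaoLi20}, which builds
on~\cite{Muller16}. For any set $I$ of vertices and any cluster variable $x$,
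there is a seed, reached from the initial one by mutations at vertices of $I$,
and a monomial $x'$ with non-negative exponents in its variables indexed by $I$,
such that $\mathbf{g}_v(x)=\mathbf{g}_v(x')$ for all $v \in I$.

\begin{prop} \label{p:nonneg}
Every cluster variable of $\cA$ has non-negative degree, and every cluster
contains a variable of positive degree.
\end{prop}
\begin{proof}
In the quiver of a triangulation of a once-punctured closed surface, each vertex
has two incoming and two outgoing arrows~\cite[\S1]{Ladkani13}. By
Proposition~\ref{p:surface} and induction, mutations at vertices of $I$
therefore produce only variables of degree $1$. So the monomial $x'$ above has
non-negative degree, and $\deg x = \deg x'$ by~\eqref{e:deg}.

A cluster cannot lie entirely in degree $0$, since $z_1$ is a Laurent polynomial
in it.
\end{proof}

\begin{cor}
$Q_g$ has no reddening sequence and is not in the class $\cP$.
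\end{cor}
\begin{proof}
At the end of a reddening sequence, the $\mathbf{g}$-vectors are the negatives of
the standard basis vectors (\cite[Proposition~2.10]{BDP14}, see
also~\cite{Muller16}). By~\eqref{e:deg}, some cluster variable would have degree
$-1$. Every quiver in $\cP$ has a reddening sequence~\cite{BucherMachacek20}.
\end{proof}

\section{Polygons of lines}
\label{sec:polygons}

In this section we express the initial cluster by determinants. Let $R$ be a
commutative ring. For elements of the exterior algebra of $R^4$ whose degrees add
up to $4$, we write $\br{\cdots}$ for their wedge product, viewed as an element
of $R$.

If $\omega$ is a wedge of two vectors and $\{u,v\} = \br{\omega\, u\, v}$, we
have the Pl\"ucker relation
\begin{equation} \label{e:plucker}
\{u_1,u_3\}\{u_2,u_4\} = \{u_1,u_2\}\{u_3,u_4\} + \{u_1,u_4\}\{u_2,u_3\} .
\end{equation}

\begin{defn} \label{d:config}
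A \emph{configuration} over $R$ is a sequence of pairs of vectors
$\xi_j,\eta_j \in R^4$, indexed by an interval of $\bZ$, such that
\[
\br{\ell_j \ell_{j+1}} = 1
\qquad \text{and} \qquad
\xi_{j+1}-\xi_{j-1} \in L_j ,
\]
where $\ell_j = \xi_j \wedge \eta_j$ and $L_j = R\xi_j + R\eta_j$.
A \emph{polygon} is a configuration indexed by $\bZ$ with
$\xi_{j+N}=-\xi_j$ and $\eta_{j+N}=-\eta_j$.
\end{defn}

The two conditions say that $\xi_j,\eta_j,\xi_{j+1},\eta_{j+1}$ is a basis of
determinant $1$ for one value of $j$, and that
\begin{equation} \label{e:rec}
\begin{aligned}
\xi_{j+1} &= \xi_{j-1} + \alpha_j \xi_j + X_j \eta_j , \\
\eta_{j+1} &= \eta_{j-1} + \theta_j \xi_{j-1} + \beta_j \xi_j + \gamma_j \eta_j
\end{aligned}
\end{equation}
for some \emph{coefficients} $X_j,\alpha_j,\beta_j,\gamma_j,\theta_j \in R$. Put
\[
\pi_{2j} = \ell_j, \qquad
\pi_{2j+1} = \xi_j \wedge \xi_{j+1}, \qquad
h_j = \ell_j \wedge \xi_{j+1} = \ell_j \wedge \xi_{j-1} ,
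\]
where at an end of the interval only one of the formulas for $h_j$ is used. Then
\begin{gather}
\label{e:three}
\pi_{2j-1} + \pi_{2j+1} = X_j \ell_j , \\
\label{e:h}
h_j = -\pi_{2j+1} \wedge \eta_j, \qquad
h_{j+1} = \pi_{2j+1} \wedge \eta_{j+1} .
\end{gather}
The \emph{minors} of the configuration are
\[
A(i,j) = \br{h_i \xi_j}, \qquad
B(s,t) = \br{\pi_s \pi_t}, \qquad
C(i,j) = \br{\xi_i h_j} ,
\]
and we abbreviate $W(i,j) = B(2i,2j) = \br{\ell_i \ell_j}$.
A \emph{shear} adds to each $\eta_j$ a multiple of $\xi_j$. It changes neither
the minors nor the $X_j$. For polygons we only allow shears that preserve the
condition $\eta_{j+N}=-\eta_j$.

\begin{lemma} \label{l:ident}
The following identities hold.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item \label{it:I:B}
If $i = \lceil s/2 \rceil$ and $j = \lceil t/2 \rceil$, then
\[
B(s,t) B(s+1,t+1) = B(s,t+1) B(s+1,t) + A(i,j) C(i,j).
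\]

\item \label{it:I:A}
$A(i,j) A(i+1,j+1) = A(i,j+1) A(i+1,j) + B(2i+1,2j+1)$, and the same with $C$ in
place of $A$.

\item \label{it:I:X}
$A(i,i+2) = C(i,i+2) = B(2i,2i+3) = B(2i+1,2i+4) = X_{i+1}$, and
$B(2i+1,2i+5) = X_{i+1} X_{i+2}$.

\item \label{it:I:per}
For a polygon, $X_{j+N}=X_j$ and
\[
A(j,i+N) = C(i,j), \quad C(j,i+N) = A(i,j), \quad B(t,s+2N) = B(s,t).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{it:I:B}
We can write $\pi_s = \xi_i \wedge u$ and $\pi_{s+1} = \xi_i \wedge v$ with
$\xi_i \wedge u \wedge v = h_i$. Indeed, take $(u,v) = (\eta_i,\xi_{i+1})$ if $s$
is even and $(u,v) = (-\xi_{i-1},\eta_i)$ if $s$ is odd. Choose $u',v'$ in the
same way for $t$, and apply~\eqref{e:plucker} to $u,v,u',v'$ with
$\omega = \xi_i \wedge \xi_j$.

\eqref{it:I:A}
Apply~\eqref{e:plucker} to $\eta_i,\eta_{i+1},\xi_j,\xi_{j+1}$ with
$\omega=\pi_{2i+1}$, using~\eqref{e:h} and $\{\eta_i,\eta_{i+1}\}=-1$. For $C$, use
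the vectors $\xi_i,\xi_{i+1},\eta_j,\eta_{j+1}$ and $\omega=\pi_{2j+1}$.

\eqref{it:I:X}
By definition, $A(i,i+2)=B(2i,2i+3)$ and $C(i,i+2)=B(2i+1,2i+4)$. The values follow
from~\eqref{e:three}, because $\pi_s \wedge \pi_{s'}=0$ whenever the two factors
share a vector $\xi_j$.

\eqref{it:I:per}
This follows from $h_{j+N}=-h_j$, $\pi_{s+2N}=\pi_s$ and
$\br{h_j \xi_i} = -\br{\xi_i h_j}$.
\end{proof}

The minors with first index $0$ will be denoted
\[
\ha_j = A(0,j), \qquad \hc_j = C(0,j), \qquad
\hw_j = B(0,2j), \qquad \hz_j = B(0,2j+1) .
\]
By Lemma~\ref{l:ident} we always have $\ha_2=\hc_2=\hz_1=X_1$, and for a polygon we
also have $\ha_m=\hc_m=\hz_m=X_{-1}$. Thus a polygon assigns a minor $\hv$ to
every vertex $v$ of $Q_g$.

Let $R_0$ be the polynomial ring over $\bZ$ in the indeterminates
\begin{equation} \label{e:order}
X_1, \alpha_1, \gamma_1, \beta_1, \ X_2, \alpha_2, \gamma_2, \beta_2, \ \dots, \
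X_m, \alpha_m, \gamma_m, \beta_m .
\end{equation}
The \emph{universal configuration} over $R_0$ is indexed by $0 \leq j \leq m+1$.
It starts with the standard basis $\xi_0,\eta_0,\xi_1,\eta_1$ and is defined
by~\eqref{e:rec} with all $\theta_j=0$.

\begin{lemma} \label{l:triang}
In the universal configuration, for $1 \leq j \leq m$,
\begin{align*}
\hz_j &= X_j \hw_j - \hz_{j-1}, &
\ha_{j+1} &= \alpha_j \ha_j + \cdots, \\
\hw_{j+1} &= -\beta_j \hz_j + \cdots, &
\hc_{j+1} &= -\gamma_j \hc_j + \cdots .
\end{align*}
The omitted terms of $\ha_{j+1}$ and $\hc_{j+1}$ involve only $X_j$ and
indeterminates of index less than $j$. Those of $\hw_{j+1}$ involve only
indeterminates that precede $\beta_j$ in~\eqref{e:order}.
\end{lemma}
\begin{proof}
The first formula is the product of~\eqref{e:three} with $\ell_0$. For the others,
substitute~\eqref{e:rec} into
\[
\ha_{j+1} = \br{h_0 \xi_{j+1}}, \qquad
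\hc_{j+1} = \br{\xi_0 \pi_{2j+1} \eta_{j+1}}, \qquad
\hw_{j+1} = \br{\ell_0 \xi_{j+1} \eta_{j+1}} .
\]
For $\hc_{j+1}$ use~\eqref{e:h}, and note that $\pi_{2j+1}$ involves no
indeterminate after $X_j$, by~\eqref{e:three}.
\end{proof}

\begin{prop} \label{p:exist}
There is a polygon over $\cF$ such that $\hv = v$ for every vertex $v$ of $Q_g$.
\end{prop}
\begin{proof}
Specialize the indeterminates~\eqref{e:order} one after the other, taking
$X_1=z_1$ and $\alpha_1=\gamma_1=0$. By Lemma~\ref{l:triang} we can arrange that
$\ha_j=a_j$, $\hc_j=c_j$, $\hw_j=w_j$ and $\hz_j=z_j$ for $2 \leq j \leq m$, and
also that
\[
\ha_{m+1} = \hc_{m+1} = 0, \qquad \hw_{m+1} = 1 .
\]
This gives vectors $\xi_j,\eta_j$ for $0 \leq j \leq m+1 = N-1$. Extend them to all
$j \in \bZ$ by the rule in Definition~\ref{d:config}. Then
$\br{\ell_{N-1} \ell_N} = \hw_{m+1} = 1$, and it remains to check that
\[
\xi_1 + \xi_{m+1} \in L_0 \qquad \text{and} \qquad \xi_0 + \xi_m \in L_{m+1} .
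\]

The form $\{u,v\} = \br{\ell_0 u v}$ is non-degenerate on $\cF^4/L_0$, and
$\xi_1,\xi_m$ is a basis of this space since $a_m \neq 0$. We have
$\{\xi_1, \xi_1+\xi_{m+1}\} = \ha_{m+1} = 0$ and
$\{\xi_m, \xi_1+\xi_{m+1}\} = -a_m + z_m = 0$. This proves the first condition.

Since $\hc_{m+1}=0$, we can write
$\xi_0 = \kappa \xi_m + \kappa' \xi_{m+1} + \kappa'' \eta_{m+1}$. Then
$c_m = \br{\xi_0 \ell_m \xi_{m+1}} = -\kappa''$, and
\[
0 = \br{\ell_0 \xi_0 \xi_{m+1}} = \kappa z_m - \kappa'' \hw_{m+1}
= \kappa z_m + c_m .
\]
As $c_m=z_m$, we get $\kappa=-1$, which is the second condition.
\end{proof}

We fix such a polygon and call it the \emph{generic polygon}.

\section{On the cyclic symmetry}
\label{sec:rotation}

In this section all minors are those of the generic polygon. For $i \in \bZ$, let
$\Sigma_i$ be the quiver $Q_g$ with the following elements placed at its vertices:
\begin{align*}
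a_j &\mapsto A(i,i+j), & w_j &\mapsto B(2i,2i+2j), \\
c_j &\mapsto C(i,i+j), & z_j &\mapsto B(2i,2i+2j+1) .
\end{align*}
Thus $\Sigma_0$ is the initial seed and $\Sigma_{i+N}=\Sigma_i$.

\begin{prop} \label{p:rotation}
Every $\Sigma_i$ is a seed of $\cA$. Its variables have degree $1$ at the vertices
of $I$ and degree $0$ at the other vertices.
\end{prop}

\begin{cor} \label{c:gens}
The elements $X_j$ are cluster variables of degree $1$, and the elements $W(i,j)$
with $2 \leq j-i \leq m$ are cluster variables of degree $0$.
\end{cor}

By periodicity, these are $N$ elements $X_j$ and $N(N-3)/2$ elements $W(i,j)$. All
the other $W(i,j)$ are equal to one of these, to $0$ or to $1$.

For the proof we use the quivers of double words~\cite{BFZ05,FG06,ShenWeng21},
which we now recall. Consider a word in the letters $1,2,3,\bar1,\bar2,\bar3$.
Draw three horizontal rows under it, and cut row $r$ at each letter $r$ or $\bar r$.
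The pieces are called \emph{chambers}, and they are the vertices of a weighted
quiver. Let $L$ and $R$ be the chambers of row $r$ to the left and to the right of
a letter $r$. This letter contributes an arrow $L \to R$ of weight $1$. It also
contributes arrows $R \to M \to L$ of weight $\frac12$ for each chamber $M$ of the
rows $r \pm 1$ that passes under it. A letter $\bar r$ contributes the opposite
arrows. The contributions of all letters are added, and opposite arrows cancel.

The next lemma is well known.

\begin{lemma} \label{l:swap}
Consider two adjacent letters of a word.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item
Interchanging them does not change the quiver if they belong to rows $1$ and $3$,
or if they belong to different rows and exactly one of them is barred.

\item
Replacing $\bar r r$ by $r \bar r$ is the mutation at the chamber $V$ between the
two letters. The exchange binomial is $LR + \prod M$, where $L,R$ are the neighbors
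of $V$ in row $r$ and $M$ runs over the chambers of the rows $r \pm 1$ that pass
under these letters.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The first case is clear. Suppose that the rows are adjacent, that the unbarred
letter separates $L$ from $R$, and that the barred one separates $L'$ from $R'$. In
either order, the two letters contribute between these rows just the arrows
$L' \to L$ and $R \to R'$ of weight $\frac12$.

(b) The letters $\bar r r$ contribute $V \to L$, $V \to R$ and $M \to V$ of weight
$1$, and $L \to M$, $R \to M$ of weight $\frac12$. Mutation at $V$ reverses all of
these, and the result is the contribution of $r \bar r$.
\end{proof}

To \emph{pinch} the quiver of a word, identify the leftmost chambers of rows $1$
and $3$, and likewise the rightmost ones. Put
\[
u = 2132, \qquad \bar u = \bar2\bar1\bar3\bar2 .
\]
The pinched quiver of $u^{m-2}$ is $Q_g$. Its rows are $a_2,\dots,a_m$, then
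$w_2,z_2,w_3,\dots,z_{m-1},w_m$, and then $c_2,\dots,c_m$. Each of the arrows
$z_1 \to w_2$ and $w_m \to z_m$ is a sum of two arrows of weight $\frac12$.

Identifying two vertices commutes with mutation at a third vertex, unless one of the
two has an arrow to it and the other has an arrow from it. This exception will never
occur below. There are no arrows between rows $1$ and $3$, and whenever we mutate
elsewhere, the quiver is symmetric in these two rows.

We label the chambers of rows $1$, $2$ and $3$ by minors $A$, $B$ and $C$,
respectively. Passing an unbarred letter from left to right raises the second index
of the label in its row by one. Passing a barred letter lowers the first index by
one. Then $\Sigma_i$ is the pinched word $u^{m-2}$ with leftmost labels
$A(i,i+2)$, $B(2i,2i+4)$ and $C(i,i+2)$.

\begin{proof}[Proof of Proposition~\ref{p:rotation}]
Since the identities of Lemma~\ref{l:ident} are invariant under shifting the indices,
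it suffices to mutate $\Sigma_0$ to $\Sigma_1$. We pass through the pinched words
\[
u^{m-2} \ \longrightarrow \ \bar u u^{m-3} \ \longrightarrow \ u \bar u u^{m-4}
\ \longrightarrow \ \cdots \ \longrightarrow \ u^{m-3} \bar u
\ \longrightarrow \ u^{m-2} ,
\]
where all words except the first have leftmost labels $A(1,3)$, $B(2,6)$, $C(1,3)$.

\emph{The first step.}
Name the chambers that meet the first factor $u$ by their labels:
\[
x = X_1, \quad w = B(0,4), \quad z = B(0,5), \quad
a = A(0,3), \quad c = C(0,3), \quad e = B(0,6) .
\]
The vertices $x,w,z$ receive no arrows from the rest of the word. We mutate at $w$,
$z$ and $x$, in this order. The arrows contributed by the first factor change as
follows. The notation $a,c$ means that the arrow is present for both vertices.
\[
\begin{array}{l|l|l}
& \text{weight $1$ ($\rightrightarrows$: weight $2$)} & \text{weight $\frac12$} \\
\hline
\text{start} & x \to w \to z \rightrightarrows x, \ \ z \to e, \ \
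x \to a,c \to z & e \to a,c \\
\text{after } \mu_w & z \to w \to x, \ \ z \to x, \ \ z \to e, \ \
x \to a,c \to z & e \to a,c \\
\text{after } \mu_z & w \to x \to z, \ \ w \to z, \ \ e \to z, \ \
z \to a,c \to w & a,c \to e \\
\text{after } \mu_x & z \to x \to w \rightrightarrows z, \ \ e \to z, \ \
z \to a,c \to w & a,c \to e
\end{array}
\]
The last line is the contribution of $\bar u$, pinched on the left. In it, $w$ is
the pinched vertex and $x,z,e$ are the chambers of row $2$. The three exchange
relations are the identities
\begin{align*}
B(0,4) \cdot X_2 &= X_1 + B(0,5), \\
B(0,5) \cdot B(1,6) &= A(0,3) C(0,3) + X_1 X_2 B(0,6), \\
X_1 \cdot B(2,6) &= X_2 + B(1,6) .
\end{align*}
The first and third follow from~\eqref{e:three} and
Lemma~\ref{l:ident}\eqref{it:I:X}. The second is Lemma~\ref{l:ident}\eqref{it:I:B}
for $(s,t)=(0,5)$. So the new variables at $w,x,z$ are $X_2=A(1,3)=C(1,3)$,
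$B(2,6)$ and $B(1,6)$, as required.

\emph{The middle steps.}
Consider a factor $\bar u u$ whose leftmost labels are $A(1,j)$, $B(2,2j)$, $C(1,j)$.
By Lemma~\ref{l:swap} it can be transformed to $u \bar u$ as follows:
\[
\bar2\bar1\bar3\bar2\,2132
\ \longrightarrow \ \bar2 2\, \bar1\bar3 13\, \bar2 2
\ \longrightarrow \ 2 \bar2\, 13 \bar1\bar3\, 2 \bar2
\ \longrightarrow \ 2132\, \bar2\bar1\bar3\bar2 .
\]
The first arrow involves one mutation, at $B(0,2j)$. The second involves four, at
$B(1,2j)$, $A(0,j)$, $C(0,j)$ and $B(0,2j+1)$. The third involves one, at
$B(1,2j+1)$. In each case the exchange binomial of Lemma~\ref{l:swap} is the right
hand side of Lemma~\ref{l:ident}\eqref{it:I:B} or~\eqref{it:I:A}. Hence each
mutation raises both indices of the label by one, in agreement with the labeling rule.

\emph{The last step.}
Reading a word backwards and exchanging barred with unbarred letters does not change
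its quiver. So the last factor of $u^{m-3} \bar u$ has the quiver in the first line
of the table. By Lemma~\ref{l:ident}\eqref{it:I:per}, its labels are
\begin{gather*}
x = X_{m+1}, \qquad w = B(0,2m) = B(2m,2m+4), \qquad z = B(1,2m) = B(2m,2m+5), \\
a = C(1,m) = A(m,m+3), \qquad c = A(1,m) = C(m,m+3), \\
e = B(2,2m) = B(2m,2m+6) .
\end{gather*}
These are the labels of the first step, shifted by $m$. The same three mutations
therefore turn $\bar u$ into $u$, with the new variables
\begin{gather*}
X_{m+2} = A(1,m+1) = C(1,m+1), \\
B(2m+2,2m+6) = B(2,2m+2), \qquad B(2m+1,2m+6) = B(2,2m+1) .
\end{gather*}
The resulting seed is $\Sigma_1$.

Finally, assign degree $1$ to the minors $A$, $C$ and to the $X_j$, and assign to
$B(s,t)$ the number of odd integers among $s,t$. This agrees with the grading on
$\Sigma_0$, and all the exchange relations used above are homogeneous. The claim on
degrees follows by induction.
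\end{proof}

\section{On finite generation}
\label{sec:fg}

In this section we prove parts~\eqref{it:T:fg} and~\eqref{it:T:norm} of the theorem.
There are two steps. We first show that the elements of $\cU$ take integral values
on an integral polygon if one of its $X_j$ is a unit. We then show that the generic
polygon can be brought to this form over any valuation ring that contains the
$W(i,j)$.

The first step is a coprimality argument of the kind used in~\cite{BFZ05}
and~\cite[Proposition~3.6]{FP16}. In the universal configuration, consider the list
\[
\hz_1, \ \hw_2, \ \hz_2, \quad \ha_3, \ \hc_3, \ \hw_3, \ \hz_3, \quad \dots, \quad
\ha_m, \ \hc_m, \ \hw_m, \ \hz_m .
\]
Here $\ha_m$, $\hc_m$ and $\hz_m$ are three different polynomials. For a vertex
$v \neq z_m$, let $\hat P_v \in R_0$ be obtained by putting hats on all the letters
in~\eqref{e:binom}.

\begin{lemma} \label{l:primes}
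The members of this list are pairwise non-associate primes of $R_0$. For each vertex
$v \neq z_m$, the prime $\hv$ divides $\hat P_v$ exactly once.
\end{lemma}
\begin{proof}
We first show that $\hv$ divides $\hat P_v$. By Lemma~\ref{l:triang} we have
$\hat P_{w_j} = \hw_j X_j$. The relation~\eqref{e:plucker} for $\omega=\ell_0$ and the
vectors $\xi_1,\xi_{j-1},\xi_j,\xi_{j+1}$ gives
\[
\hat P_{a_j} = \ha_j \br{\ell_0 \xi_{j-1} \xi_{j+1}} .
\]
For $j \geq 2$, eliminating $B(1,2j+1)$ from the cases $(s,t)=(0,2j)$ and $(0,2j+1)$
of Lemma~\ref{l:ident}\eqref{it:I:B} gives
\[
\hat P_{z_j} = \hz_j \bigl( \hw_j B(1,2j+2) - \hw_{j+1} B(1,2j) \bigr) .
\]

For $c_j$, put $\{u,u'\} = \br{\xi_0 \xi_j u u'}$. Then
\[
\hc_{j \pm 1} = \{\xi_{j \pm 1},\eta_{j \pm 1}\}, \quad
\hc_j = \{\eta_j,\xi_{j-1}\}, \quad
\hw_j = -\{\eta_0,\eta_j\}, \quad
\hz_{j-1} = \{\eta_0,\xi_{j-1}\} .
\]
From~\eqref{e:rec} and~\eqref{e:plucker} we obtain
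\begin{gather*}
\hc_{j+1} = \hc_{j-1} - \gamma_j \hc_j + X_j \{\eta_j,\eta_{j-1}\}, \\
\hw_j \hc_{j-1} + \hz_{j-1} \{\eta_j,\eta_{j-1}\} = \hc_j \{\eta_0,\eta_{j-1}\} .
\end{gather*}
Together with $\hz_j + \hz_{j-1} = X_j \hw_j$, these yield
$\hat P_{c_j} = \hc_j \bigl( X_j \{\eta_0,\eta_{j-1}\} - \gamma_j \hz_{j-1} \bigr)$.

Finally, $\hz_1 = X_1$ divides $\hat P_{z_1} = \hw_2 \ha_3 \hc_3 + \hz_2^2$, because
\begin{equation} \label{e:first}
\begin{aligned}
\hw_2 &= \alpha_1 \gamma_1 - \beta_1 X_1, \qquad & \hz_2 &= \hw_2 X_2 - X_1, \\
\ha_3 &= \alpha_2 X_1 + \gamma_1 X_2, & \hc_3 &= -\gamma_2 X_1 - \alpha_1 X_2 .
\end{aligned}
\end{equation}

Now attach to each vertex $v \neq z_m$ a member $v^+$ of the list and an
indeterminate $\zeta$:
\[
\begin{array}{c|cccc}
v & w_j & z_j \ (j \geq 2) & a_j \ (j \geq 2) & c_j \ (j \geq 3) \\
\hline
v^+ & \hz_j & \hw_{j+1} & \ha_{j+1} & \hc_{j+1} \\
\zeta & X_j & \beta_j & \alpha_j & \gamma_j
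\end{array}
\]
The vertex $z_1$ appears here as $a_2$. By Lemma~\ref{l:triang}, we have
$v^+ = \pm \hv \zeta + q$, where $\hv$ and $q$ involve only indeterminates preceding
$\zeta$. Thus the last indeterminates occurring in different members of the list are
different, so no two members are associate. Moreover,
\[
\hat P_v = v^+ M + M' ,
\]
where $M$ and $M'$ are products of members other than $\hv$ that do not involve
$\zeta$, and all the factors of $M'$ precede $v^+$ in the list.

The members $\hz_1$, $\hw_2$ and $\hc_3$ are prime by~\eqref{e:first}, and every other
member has the form $v^+$. Suppose that all the members preceding $v^+$ are prime. Then
$\hv$ divides $\hat P_v$ but not $M'$, so it does not divide $v^+$. Therefore
$v^+ = \pm \hv \zeta + q$ is irreducible. By induction all members are prime.

The coefficient of $\zeta$ in $\hat P_v / \hv$ is $\pm M$, which is not divisible by
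$\hv$. This proves the last claim.
\end{proof}

\begin{prop} \label{p:chart}
Consider a polygon over an integral domain $\cO$ such that $X_{-1}$ is a unit and
$\hv \neq 0$ for all vertices $v$. Let $f \in \cU$, viewed as a Laurent polynomial in
the initial cluster. Then the substitution $v \mapsto \hv$ takes $f$ to an element of
$\cO$.
\end{prop}
\begin{proof}
We start with the universal configuration. Let
$R = R_0[(\ha_m \hc_m \hz_m)^{-1}]$, a factorial ring, and consider its units
$\sigma = \ha_m/\hz_m$ and $\tau = \hc_m/\hz_m$. Put $\varphi(z_j)=\hz_j$ and
\[
\bigl( \varphi(a_j), \varphi(c_j), \varphi(w_j) \bigr) =
\begin{cases}
(\ha_j, \ \hc_j, \ \sigma\tau \hw_j) & \text{if $j$ is even,} \\
(\sigma^{-1}\ha_j, \ \tau^{-1}\hc_j, \ \hw_j) & \text{if $j$ is odd.}
\end{cases}
\]
Since $m$ is odd, this respects the conventions $a_2=c_2=z_1$ and $a_m=c_m=z_m$. So
$\varphi$ defines a homomorphism from the initial Laurent ring to the fraction field
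of $R$. Inspecting~\eqref{e:binom} shows that $\varphi(P_v)$ is a unit multiple of
$\hat P_v$ for each $v \neq z_m$.

We claim that $\varphi(f) \in R$. Let $p$ be a prime of $R$. If $p$ is not associate to
any $\hv$ with $v \neq z_m$, then $\varphi$ maps the initial cluster to units of the
local ring $R_{(p)}$. If $p=\hv$, then by Lemma~\ref{l:primes} the same is true of the
cluster obtained by mutating at $v$. Since $f$ is a Laurent polynomial in both
clusters, we get $\varphi(f) \in R_{(p)}$ in either case. The claim follows.

Now take the given polygon and use $\xi_0,\eta_0,\xi_1,\eta_1$ as a basis. For
$j=1,\dots,m$ in turn, replace $\eta_{j+1}$ by $\eta_{j+1}-\theta_j \xi_{j+1}$, which
makes $\theta_j$ zero. The part of the polygon with indices $0,\dots,m+1$ is then the
image of the universal configuration under a homomorphism $R_0 \to \cO$. This
homomorphism sends $\ha_m$, $\hc_m$ and $\hz_m$ to the unit $X_{-1}$. Hence it extends
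to $R$ and sends $\sigma$ and $\tau$ to $1$. The image of $\varphi(f)$ is the required
value of $f$.
\end{proof}

For the second step, let $K$ be an algebraically closed field and $\cO$ a valuation
ring of $K$. We will use that finitely generated torsion-free $\cO$-modules are free.
The following lemma is a form of semistable reduction for tuples of $2 \times 2$
matrices.

\begin{lemma} \label{l:matrices}
Let $\cM$ be a finitely generated $\cO$-submodule of $M_2(K)$. Suppose that the
determinant takes values in $\cO$ on $\cM$ and does not vanish identically there. Then
$S \cM T \subseteq M_2(\cO)$ for some $S,T \in \SL_2(K)$.
\end{lemma}
\begin{proof}
Among the generators of $\cM$ and the sums of two of them, choose $E$ whose determinant
has least valuation. The determinant is a quadratic form, so all its values on $\cM$
lie in $\det(E)\,\cO$. In particular $E$ is invertible. The module $\cM' = E^{-1}\cM$
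contains the identity, and the determinant takes values in $\cO$ on it.

For $Y,Z \in \cM'$, the elements
\begin{align*}
\tr Y &= \det(1+Y) - 1 - \det Y, \\
d(Y,Z) &= \det(Y+Z) - \det Y - \det Z
\end{align*}
belong to $\cO$. The Cayley--Hamilton identity and its polarization read
\[
Y^2 = \tr(Y) Y - \det Y, \qquad YZ + ZY = \tr(Y) Z + \tr(Z) Y - d(Y,Z) .
\]
So the $\cO$-algebra generated by $\cM'$ is spanned by the ordered products of distinct
generators, and it is a finite $\cO$-module. It therefore preserves a lattice in $K^2$,
which means that $T^{-1} \cM' T \subseteq M_2(\cO)$ for some invertible $T$. After
scaling we may assume $T \in \SL_2(K)$.

Choose $\delta \in \cO$ with $\delta^2 = \det E$, and put
$S = \delta\, T^{-1} E^{-1}$. Then $S \in \SL_2(K)$ and
$S \cM T = \delta\, T^{-1} \cM' T \subseteq M_2(\cO)$.
\end{proof}

\emph{Rescaling} a polygon by $\lambda \in K^\times$ means replacing $\xi_j$ by
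$\lambda^{1/2} \xi_j$ and $\eta_j$ by $\lambda^{-1/2} \eta_j$. This multiplies each
minor of degree $d$ by $\lambda^d$. It multiplies $X_j$ by $\lambda$, divides $\beta_j$
and $\theta_j$ by $\lambda$, and does not change $\alpha_j$ and $\gamma_j$.

\begin{prop} \label{p:model}
Let $K$ be an algebraic closure of $\cF$, and let $\cO$ be a valuation ring of $K$
containing all the minors $W(j,k)$ of the generic polygon. Let $X_i$ have the least
valuation among $X_1,\dots,X_N$. Then, after rescaling by $X_i^{-1}$, a shear, and a
change of basis of determinant $1$, the generic polygon becomes a polygon over $\cO$.
\end{prop}
\begin{proof}
We first find a lattice in which all the $\ell_j$ are integral. Using
$K^4 = L_0 \oplus L_1$, write
\[
\ell_j = W(1,j)\, \ell_0 + W(0,j)\, \ell_1 + Y_j ,
\qquad Y_j \in L_0 \otimes L_1 = M_2(K) .
\]
The Pfaffian of $x \ell_0 + y \ell_1 + Y$ is $xy - \det Y$. It vanishes on $\ell_j$ and
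equals $W(j,k)$ on $\ell_j+\ell_k$. Hence $\det Y_j$ and $\det (Y_j+Y_k)$ lie in $\cO$.
Moreover, $\det Y_3 = W(0,3) W(1,3)$ is non-zero by Corollary~\ref{c:gens}.

Apply Lemma~\ref{l:matrices} to the $\cO$-span of $Y_1,\dots,Y_N$. We obtain bases of
$L_0$ and $L_1$, with wedge products $\ell_0$ and $\ell_1$, that span a lattice
$\Lambda$ such that $\ell_j \in \bigwedge^2 \Lambda$ for all $j$.

Let $\Lambda_j = \Lambda \cap L_j$, a direct summand of $\Lambda$ of rank $2$. Since
$\br{\ell_j \ell_{j+1}} = 1$, the element $\ell_j$ generates $\bigwedge^2 \Lambda_j$, and
$\Lambda = \Lambda_j \oplus \Lambda_{j+1}$. So both $\Lambda_{j-1}$ and $\Lambda_{j+1}$
map isomorphically onto $\Lambda/\Lambda_j$.

Rescale the polygon by some $\lambda$ so that $\xi_0$ becomes a primitive vector of
$\Lambda$. As $\xi_{j+1} \equiv \xi_{j-1}$ modulo $L_j$, all $\xi_j$ with $j$ even are
then primitive vectors of $\Lambda$. Since $N$ is odd, this covers all $j$. After a shear
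we may also assume $\eta_j \in \Lambda_j$. We now have a polygon in $\Lambda$, so all its
coefficients lie in $\cO$. In particular, $\varepsilon = \lambda X_i$ lies in $\cO$.

Rescale once more, by $\varepsilon^{-1}$, so that the total factor is $X_i^{-1}$. The
coefficient $\lambda X_j$ becomes $X_j/X_i \in \cO$, the coefficients $\beta_j,\theta_j$
are multiplied by $\varepsilon$, and $\alpha_j,\gamma_j$ are unchanged. So all the
coefficients remain in $\cO$. By~\eqref{e:rec} and periodicity, all the vectors have
coordinates in $\cO$ in the basis $\xi_0,\eta_0,\xi_1,\eta_1$.
\end{proof}

\begin{cor} \label{c:val}
Let $\cO$ be a valuation ring of $\cF$ containing all the $W(j,k)$, and let $X_i$ have
the least valuation among the $X_j$. Then $f/X_i^d \in \cO$ for every homogeneous
$f \in \cU$ of degree $d$.
\end{cor}
\begin{proof}
Extend $\cO$ to a valuation ring of $K$. By Proposition~\ref{p:rotation}, the element
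$f$ is a homogeneous Laurent polynomial of degree $d$ in the cluster of $\Sigma_{i+1}$,
and this Laurent polynomial belongs to the upper cluster algebra of $Q_g$.

Take the polygon of Proposition~\ref{p:model} and shift its indices by $i+1$. Its
coefficient $X_{-1}$ is $1$. Its minors $\hv$ are the variables of $\Sigma_{i+1}$, with
those of degree $1$ divided by $X_i$. The value of our Laurent polynomial on it is thus
$f/X_i^d$, and this lies in $\cO$ by Proposition~\ref{p:chart}.
\end{proof}

The next result contains parts~\eqref{it:T:fg} and~\eqref{it:T:norm} of the theorem.

\begin{theorem} \label{t:finite}
Let $\cA' \subseteq \cA$ be the subring generated by the cluster variables $X_j$ and
$W(j,k)$ of Corollary~\ref{c:gens}. Then $\cA$ and $\cU_{\geq 0}$ are finite
$\cA'$-modules, and $\cU_{\geq 0}$ is the normalization of $\cA$.
\end{theorem}
\begin{proof}
By Proposition~\ref{p:nonneg} we have $\cA' \subseteq \cA \subseteq \cU_{\geq 0}$. By
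Corollary~\ref{c:val}, every valuation ring of $\cF$ that contains $\cA'$ also contains
$\cU_{\geq 0}$. Hence $\cU_{\geq 0}$ is integral over
$\cA'$~\cite[Theorem~10.4]{Matsumura}. In particular, $\cF$ is a finite extension of the
fraction field of $\cA'$.

A domain of finite type over $\bZ$ is Noetherian, and its integral closure in a finite
extension of its fraction field is a finite module over it~\cite[Tag~0335]{Stacks}. So
$\cU_{\geq 0}$ and $\cA$ are finite $\cA'$-modules.

The ring $\cU$ is integrally closed, being an intersection of Laurent rings. An element
of $\cU$ with a non-zero component of negative degree cannot be integral over
$\cU_{\geq 0}$, as one sees by comparing lowest terms. So $\cU_{\geq 0}$ is integrally
closed, and it is the normalization of $\cA$.
\end{proof}

\begin{remark}
Setting the $w_j$ equal to $1$ maps the cluster algebra with these vertices frozen onto
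the cluster algebra of the surface. The former is therefore not Noetherian,
by~\cite{Ladkani13}. In contrast, the localization $\cA[w_2^{-1},\dots,w_m^{-1}]$ is
Noetherian. That freezing can differ from localization was first observed
in~\cite[\S11]{Muller13}.
\end{remark}

\section{On the upper cluster algebra}
\label{sec:upper}

In this section we prove parts~\eqref{it:T:mu} and~\eqref{it:T:deep} of the theorem.
For a polygon, put
\[
\mu = \theta_1 + \dots + \theta_N .
\]
This plays the role of the sum of angles in~\cite[\S2]{Ladkani13}, an idea credited there
to Berenstein and Retakh.

\begin{lemma} \label{l:mu}
The element $\mu$ is not changed by shears. For the generic polygon, it is non-zero and
homogeneous of degree $-1$.
\end{lemma}
\begin{proof}
By~\eqref{e:rec} we have $\theta_j = \br{\ell_j \eta_{j+1} \eta_{j-1}}$. Adding $t \xi_j$
to $\eta_j$ changes $\theta_{j-1}$ by $t \br{\ell_{j-1} \xi_{j-2} \eta_{j-2}} = t$ and
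changes $\theta_{j+1}$ by $t \br{\ell_{j+1} \eta_{j+2} \xi_{j+2}} = -t$. So $\mu$ is
unchanged.

For the generic polygon we may thus assume $\eta_j = (\xi_{j+1}-\xi_{j-1})/X_j$. Put
$\{u,v\} = \br{\ell_0 u v}$. Since $\xi_{-2}=-\xi_m$, $X_1=a_2$ and $X_{-1}=a_m$, we get
\begin{equation} \label{e:theta}
\theta_0 = \frac{\{\xi_2,\xi_m\}}{a_2 a_m} = \sum_{k=2}^{m-1} \frac{z_k}{a_k a_{k+1}} .
\end{equation}
The second equality follows by induction from~\eqref{e:plucker}, applied to
$\xi_1,\xi_2,\xi_k,\xi_{k+1}$.

Each $\theta_j$ is given by the same formula in the cluster of $\Sigma_j$, so it has degree
$-1$. When the initial variables are specialized to positive real numbers, all the cluster
variables become positive. Hence so does $\mu$.
\end{proof}

\begin{prop} \label{p:muU}
The element $\mu$ of the generic polygon belongs to $\cU$. It is not integral over $\cA$.
\end{prop}
\begin{proof}
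Take the Laurent ring of any cluster, and let $\cO$ be its localization at a prime element.
It suffices to show that $\mu \in \cO$. The discrete valuation ring $\cO$ contains $\cA$.
Let $X_i$ have the least valuation among the $X_j$.

By Proposition~\ref{p:nonneg}, the cluster contains a variable $f$ of degree $d>0$. This
variable is a unit of $\cO$, and $f/X_i^d \in \cO$ by Corollary~\ref{c:val}. So $X_i$ is a
unit.

Extend $\cO$ to $K$ and consider the polygon of Proposition~\ref{p:model}. The sum of its
coefficients $\theta_j$ is integral, and by Lemma~\ref{l:mu} it equals $X_i \mu$. Hence
$\mu \in \cO$.

The second claim follows from Theorem~\ref{t:finite}, as $\mu$ has negative degree.
\end{proof}

\begin{cor}
The ideal $\cA_{>0}$ of $\cA$ is a prime of height one, and its zero locus meets no cluster
torus.
\end{cor}
\begin{proof}
The ideal is prime because $\cA/\cA_{>0} = \cA_0$ is a domain. If $f \in \cA$ is homogeneous
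of degree $d$, then $f \mu^d$ lies in $\cU_0$, which is integral over $\cA_0$ by
Theorem~\ref{t:finite}. So $\cF$ is algebraic over the field generated by $\cA_0$ and $\mu$.
Having non-zero degree, $\mu$ is transcendental over $\cA_0$.

The transcendence degrees of $\cA$ and $\cA_0$ thus differ by one. Both are domains of finite
type over $\bZ$ and of characteristic zero, so the height is one. Finally, every cluster meets
$\cA_{>0}$ by Proposition~\ref{p:nonneg}.
\end{proof}

This completes the proof of the theorem.

\begin{example}
Let $g=1$. Then $z_1=X_1$ and $z_3=X_4$, and~\eqref{e:three} gives
\[
w_2 X_2 = z_1 + z_2, \qquad w_3 X_3 = z_2 + z_3, \qquad z_2 X_0 = X_1 X_2 + X_3 X_4 .
\]
Summing the shifts of~\eqref{e:theta}, we find
\[
\frac{\mu}{2} = \sum_{j \bmod 5} \frac{X_j}{X_{j+2} X_{j+3}}
= \frac{w_3 z_1^2 + z_2^2 + w_2 z_3^2}{z_1 z_2 z_3} .
\]
For $w_2=w_3=1$ this is the familiar element of the upper cluster algebra of the Markov
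quiver. The exchange relations of the first step in Section~\ref{sec:rotation} give
\[
\tfrac12 \mu z_3 = w_2\, W(1,3) - w_3 - 1 .
\]
The left hand side is the trace of a closed curve on the torus. In the Markov cluster algebra
such traces are missing, and the infinitely many variables of degree $1$ cannot be generated by
finitely many of them. The identity shows how the extra vertices bring the traces into the
cluster algebra.

Mutating $Q_1$ at $w_2$, $w_3$ and $z_2$ produces the cluster $X_0,\dots,X_4$. Its quiver is
the regular tournament on five vertices, in which every vertex has two incoming and two
outgoing arrows, as in the quivers of~\cite{Ladkani13}.
\end{example}

\begin{remark}
We have not determined whether $\cA(Q_g)$ itself is normal, nor whether $2g$ is the smallest
possible number of extra vertices, and we have treated only trivial coefficients. Since
$\cA(Q_g) \neq \cU(Q_g)$, our examples do not decide whether the equality $\cA=\cU$ forces the
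existence of a reddening sequence.
\end{remark}

\end{document}
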